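\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{\bf Multiple domination on Hamming squares: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravner, Krnc, Milani\v{c}, and Raymond determined the $a$-domination number
of $K_n\Box K_n$ for all $a$ and $n$, which settled a conjecture of Burchett,
Lane, and Lachniet. We give a short, self-contained proof of their full
theorem. A single construction, obtained by dealing a deck of cards, is optimal
for all values of the parameters. Its optimality follows from two direct counts
of the vertices outside a dominating set.
\end{abstract}

\section{Introduction}\label{sec-intro}

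\subsection{Motivation}

How many rooks must be placed on an $n\times n$ board so that every empty cell
has at least $a$ of them in its row and column together? The answer, found by
Gravner, Krnc, Milani\v{c}, and Raymond~\cite{GKMR}, is the principal exact
result in their study of Young domination. It consists of three formulas, and
most of their proof is spent on the third. Our aim is to derive all three from
one construction, which works under two numerical conditions. These conditions
turn out to be the two lower bounds as well.

\subsection{Multiple domination}

The \emph{Hamming square}, or \emph{rook's graph}, $K_n\Box K_n$ has the cells
of an $n\times n$ board as its vertices, with distinct cells adjacent when they
share a row or a column. A set $D$ of cells is \emph{$a$-dominating} if each
cell outside $D$ has at least $a$ neighbors in $D$. We write $\gamma$ for the
least size of such a set. In the notation of~\cite{GKMR}, this is the Young
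domination number $\gamma(T_a,n,n)$ of the triangular diagram $T_a$.

\subsection{Main result}

Every cell has $2n-2$ neighbors, so $\gamma=n^2$ when $a>2n-2$. The theorem
that we reprove covers all other thresholds.

\begin{theorem}[{\cite[Theorem 1.3]{GKMR}}]\label{thm-main}
Let $n\ge 2$ and $1\le a\le 2n-2$. Then
\[
\gamma=
\begin{cases}
\dfrac{an}{2}, & \text{if $a$ is even,}\\[2.5ex]
\dfrac{a+1}{2}\,n-\dfrac{a-1}{2}, & \text{if $a$ is odd and $a\le n$,}\\[2.5ex]
\dfrac{a-1}{2}\,n+\left\lceil\dfrac{n(2n-a+1)}{2(2n-a)}\right\rceil,
 & \text{if $a$ is odd and $a>n$.}
\end{cases}
\]
\end{theorem}

\subsection{Related work}

As reported in~\cite{GKMR}, Burchett, Lane, and Lachniet~\cite{BLL} obtained
partial results, among them $\gamma\le\lceil a/2\rceil n$, and conjectured the
formula for even $a$. The only earlier proof of Theorem~\ref{thm-main} known to
us is the one in~\cite[Section 5]{GKMR}.

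We borrow three ideas from that paper. The first is to view the empty cells as
the edges of a bipartite graph, which is done in~\cite[Section 3]{GKMR} in
order to deduce Tur\'an numbers from domination numbers. The second is the
pattern of row and column counts that an optimal set should
have~\cite[Lemma 5.2]{GKMR}. The third is to fill rows with consecutive cyclic
intervals~\cite[Lemma 4.1]{GKMR}, which is the first stage of our construction.
The second stage is a form of the wrap-around rule from scheduling~\cite{McN}.

Both of our counting devices are classical. Weighting an edge by the reciprocal
degrees of its endpoints is common in work on the Randi\'c index (see,
e.g.,~\cite{CGHP}). Counting across an extremal row or column is the standard
solution to Problem~6 of the 1971 International Mathematical
Olympiad~\cite{IMO}, a relative of the case $a=n$. That count also occurs as
one step in the proof of~\cite[Lemma 5.4]{GKMR}. No result from any of these
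sources is assumed below.

\subsection{Overview of the method and structure of the paper}

The proof rests on three lemmas, which compare with~\cite{GKMR} as follows.
\begin{itemize}
\item Lemma~\ref{lem-deal} gives all the upper bounds. In~\cite{GKMR}, each of
the three regimes has its own construction. The one for odd $a>n$ splits by the
parity of $n$, needs estimates on column sums followed by corrections to a
block matrix, and has an exceptional case with two subcases. Here the parity of
$n$ plays no role, and nothing has to be corrected.
\item Lemma~\ref{lem-weight} gives the lower bounds for even $a$ and for odd
$a>n$ by a single sum. It replaces both the quadratic inequality derived from
Cauchy--Schwarz and the integer refinement of that
inequality~\cite[Lemmas 5.1 and 5.5]{GKMR}.
\item Lemma~\ref{lem-max} gives the lower bound for odd $a\le n$ by one count,
in place of a sequence of four claims that includes an induction.
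\end{itemize}
Section~\ref{sec-prelim} contains the reformulation and the construction,
Section~\ref{sec-exact} completes the proof, and Section~\ref{sec-open}
discusses other products of complete graphs.

\section{Preliminaries}\label{sec-prelim}

Fix $n$ and $a$ as in Theorem~\ref{thm-main}, and put
\[
k=2n-a,\qquad q=\lfloor k/2\rfloor,
\]
so that $1\le q\le n-1$ and $n-q=\lceil a/2\rceil$.

To a set $D$ of cells, associate the bipartite graph whose vertices are the $n$
rows and the $n$ columns, and whose edges are the cells \emph{outside} $D$.
Write $d(\cdot)$ for the degree in this graph. If the cell in row $x$ and
column $y$ is outside $D$, it has $(n-d(x))+(n-d(y))$ neighbors in $D$. Hence
$D$ is $a$-dominating if and only if
\begin{equation}\label{eq-adm}
d(x)+d(y)\le k\quad\text{for every edge $xy$.}
\end{equation}
Call a spanning subgraph of $K_{n,n}$ \emph{admissible} if it
satisfies~\eqref{eq-adm}, and let $M$ be the largest number of edges in an
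admissible graph. Then $\gamma=n^2-M$.

\begin{lemma}\label{lem-deal}
Let $t\ge 0$ be an integer such that
\begin{equation}\label{eq-t}
t\le n-q-1\qquad\text{and}\qquad t\le \frac{qn}{2q+1}.
\end{equation}
Then $K_{n,n}$ has a spanning subgraph in which $t$ rows and $t$ columns have
degree $q+1$, all other vertices have degree $q$, and no two vertices of degree
$q+1$ are adjacent. This graph has $qn+t$ edges, and it is admissible if $k$ is
odd or $t=0$.
\end{lemma}

\begin{proof}
With $s=n-t$, the conditions~\eqref{eq-t} read $q+1\le s$ and $t(q+1)\le qs$.
Form a deck of $qs+t(q+1)$ cards labeled by columns. From the top, it consists
of the run $1,2,\dots,s$ repeated $q$ times, followed by $q+1$ copies of each
of $s+1,\dots,n$. We deal the deck to the rows in two stages, and join each row
to the columns named on its cards.

First, each of the first $t$ rows in turn takes the top $q+1$ cards. As
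$t(q+1)\le qs$, these cards all come from the repeated runs, so their labels
are at most $s$. As $q+1\le s$, no row takes a label twice.

Second, sort the remaining $qs$ cards by label, and deal them one at a time, in
cyclic order, to the other $s$ rows. Each of these rows receives $q$ cards. The
cards with a given label are consecutive and there are at most $q+1\le s$ of
them, so they go to different rows.

Distinct cards therefore give distinct edges, and the degrees are as stated.
The rows of degree $q+1$ are joined only to columns among $1,\dots,s$, which
have degree $q$. Thus the degree sum on an edge is at most $2q+1$, and it
equals $2q$ if $t=0$.
\end{proof}

Figure~\ref{fig-deal} shows an example.

\begin{figure}[ht]
\[
\begin{array}{c|cccccc}
\text{cards}&1&2&3&4&5&6\\ \hline
1\,2\,3&\cdot&\cdot&\cdot&\bullet&\bullet&\bullet\\
4\,1\,2&\cdot&\cdot&\bullet&\cdot&\bullet&\bullet\\ \hline
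3\,5&\bullet&\bullet&\cdot&\bullet&\cdot&\bullet\\
4\,6&\bullet&\bullet&\bullet&\cdot&\bullet&\cdot\\
5\,6&\bullet&\bullet&\bullet&\bullet&\cdot&\cdot\\
5\,6&\bullet&\bullet&\bullet&\bullet&\cdot&\cdot
\end{array}
\]
\caption{The deal for $n=6$ and $a=7$, with $q=t=2$ and the deck
$1234\;1234\;555\;666$. The $22$ cells marked $\bullet$ form a smallest
$7$-dominating set.}
\label{fig-deal}
\end{figure}

\section{Exact values of the $a$-domination number}\label{sec-exact}

We show that Lemma~\ref{lem-deal} is optimal, with $t=0$ for even $a$ and with
the largest $t$ allowed by~\eqref{eq-t} for odd $a$. Degrees in this section
refer to a fixed admissible graph with $M$ edges.

\subsection{Even $a$}

The first bound holds for both parities and will be used again in
Section~\ref{subsec-large}.

\begin{lemma}\label{lem-weight}
If $k$ is even, then $M\le qn$. If $k$ is odd, then $M\le qn+qn/k$.
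\end{lemma}

\begin{proof}
Two integers with sum $k$ have product at most $q(k-q)$. So,
by~\eqref{eq-adm}, every edge $xy$ satisfies
\[
\frac1{d(x)}+\frac1{d(y)}\ \ge\ \frac1{d(x)}+\frac1{k-d(x)}
\ =\ \frac{k}{d(x)(k-d(x))}\ \ge\ \frac{k}{q(k-q)}.
\]
Sum this over all edges. Each non-isolated vertex contributes exactly $1$ to
the left side, so the total is at most $2n$. Hence $M\le 2nq(k-q)/k$. This is
the claim, since $2(k-q)$ equals $k$ for even $k$ and $k+1$ for odd $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for even $a$]
Lemma~\ref{lem-deal} with $t=0$ and Lemma~\ref{lem-weight} give $M=qn$. Thus
$\gamma=(n-q)n=an/2$.
\end{proof}

\subsection{Odd $a\le n$}

In this regime, $k=2q+1\ge n$.

\begin{lemma}\label{lem-max}
If $k$ is odd and $k\ge n$, then $M\le qn+(n-q-1)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the maximum degree over all rows and columns. If $\Delta\le q$,
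then $M\le qn$, which suffices. So let $\Delta\ge q+1$, and assume by symmetry
that some row has degree $\Delta$. The $\Delta$ columns adjacent to it have
degree at most $k-\Delta$, and the other columns have degree at most $\Delta$.
Therefore
\[
M\le \Delta(k-\Delta)+(n-\Delta)\Delta=\Delta(n+k-2\Delta).
\]
The right side is decreasing for $\Delta\ge (n+k)/4$, and
$(n+k)/4\le k/2<q+1$. It is thus at most its value at $\Delta=q+1$, which is
$(q+1)(n-1)=qn+(n-q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for odd $a\le n$]
Take $t=n-q-1=(a-1)/2$. Since $n\le k$, we have $t\le n-(q+1)n/k=qn/k$,
so~\eqref{eq-t} holds. Lemmas~\ref{lem-deal} and~\ref{lem-max} give $M=qn+t$,
and hence
\[
\gamma=(n-q)n-t=\frac{a+1}{2}\,n-\frac{a-1}{2}.\qedhere
\]
\end{proof}

\subsection{Odd $a>n$}\label{subsec-large}

Now $k=2q+1<n$, and no further lemma is needed.

\begin{proof}[Proof of Theorem~\ref{thm-main} for odd $a>n$]
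Take $t=\lfloor qn/k\rfloor$. Since $n>k$, we have $t\le n-(q+1)n/k<n-q-1$,
so~\eqref{eq-t} holds. As $M$ is an integer, Lemmas~\ref{lem-deal}
and~\ref{lem-weight} give $M=qn+t$. Hence
\[
\gamma=(n-q-1)n+(n-t)=\frac{a-1}{2}\,n+\left\lceil\frac{(q+1)n}{k}\right\rceil.
\]
This is the stated formula, because $k=2n-a$ and $q+1=(2n-a+1)/2$.
\end{proof}

\section{Open problems and further directions}\label{sec-open}

We close with two questions that the argument does not settle.

\begin{enumerate}
\item On an $m\times n$ board, condition~\eqref{eq-adm} still characterizes
$a$-domination, now with $k=m+n-a$. The sum in Lemma~\ref{lem-weight} is then
at most $m+n$. Our construction, however, relies on having equally many rows
and columns.
\begin{quote}
Is there a comparable formula for the $a$-domination number of $K_m\Box K_n$?
\end{quote}

\item The reciprocal weights also apply to the product of $r$ copies of $K_n$,
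for $1\le a\le r(n-1)$. Let $D$ be $a$-dominating, and let the $r$
axis-parallel lines through a point $v\notin D$ contain $u_1,\dots,u_r$ points
outside $D$. Then $\sum_i u_i\le rn-a$, and so $\sum_i 1/u_i\ge r^2/(rn-a)$ by
the inequality between the arithmetic and harmonic means. In the sum over all
$v\notin D$, each of the $rn^{r-1}$ lines contributes at most $1$. It follows
that $n^r-|D|\le (rn-a)n^{r-1}/r$, that is, $|D|\ge an^{r-1}/r$. If $r$ divides
$a$, this bound is attained by the set of points whose coordinate sum lies in a
fixed set of $a/r$ residues modulo $n$, since every line contains exactly $a/r$
such points.
\begin{quote}
For $r\ge 3$ and $a$ not divisible by $r$, how far is the $a$-domination number
from $an^{r-1}/r$?
\end{quote}
\end{enumerate}

\end{document}
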